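\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tX}{\widetilde X}
\newcommand{\bNE}{\overline{NE}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Periods and the cone of curves\\ of a blown-up abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X=V/\Gamma$ be a complex abelian variety of dimension $n\ge2$, and let
$f:\tX\to X$ be the blow-up of the origin, with exceptional divisor $Z$.
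The closed cone of curves $\bNE(X)$ is determined by the Hermitian forms of the
line bundles on $X$, and Bauer \cite{Bau1} has found all cases in which it is
rational polyhedral. Far less is known about $\bNE(\tX)$. To describe this cone
is to compute, for every ample class $L$ on $X$, the \emph{Seshadri constant}
$$
 \eps(L)=\sup\{c\mid f^*L-cZ\text{ is nef}\}
 =\inf_C\frac{L\cdot C}{\mult_0C}\ ,
$$
where $C$ runs through the irreducible curves containing $0$.

One would like to read this number off from the period lattice. The first
invariant to consider is the one studied by Buser and Sarnak \cite{BuSa},
$$
 m(L)=\min\{H(\lambda,\lambda)\mid 0\ne\lambda\in\Gamma\}\ ,
$$
where $H$ is the Hermitian form of $L$. We say that $\eps(L)$ is \emph{computed
by an elliptic curve} if $\eps(L)=L\cdot N$ for an elliptic curve $N\subset X$.
The following is known.
\begin{itemize}
\item[(1)] One always has $\eps(L)\ge\frac\pi4\,m(L)$. This is due to
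Lazarsfeld \cite{Laz} (see \cite{Bau2} for non-principal polarizations), who
remarks that the inequality may always be strict.
\item[(2)] Let $E$ be an elliptic curve. If $E$ has no complex multiplication,
or if $j(E)\in\{0,1728\}$, then all Seshadri constants on $E\times E$ are
computed by elliptic curves (Bauer and Schulz \cite{BaSc}). For every other
$E$ this fails (Bauer, Grimm and Schmidt \cite{BGS}).
\end{itemize}

In this paper we find the sharp relation between Seshadri constants and
minimal periods, and we extend (2) to all dimensions, with the exception of
the curve with $j=1728$.

\begin{introthm}\label{thm periods}
For every ample line bundle $L$ on a complex abelian variety one has
$$
 \eps(L)\ \ge\ \frac{\sqrt3}{2}\,m(L)\ .
$$
Equality holds for all ample line bundles on all powers of the elliptic curve
with $j=0$.
\end{introthm}

\begin{introthm}\label{thm cone}
Let $X=E_1^{n_1}\times\dots\times E_k^{n_k}$ be of dimension at least $2$,
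where the $E_i$ are mutually non-isogenous elliptic curves, each of which
either has no complex multiplication or has $j(E_i)=0$. Then:
\begin{itemize}
\item[\rm(i)] The Seshadri constant of every ample class on $X$ is computed
by an elliptic curve.
\item[\rm(ii)] The closed convex cone $\bNE(\tX)$ is generated by a line in $Z$
and the proper transforms of the elliptic curves through the origin.
\end{itemize}
\end{introthm}

In dimension one, Theorem \ref{thm periods} says that the hexagonal lattice
is the densest plane lattice. Its content is that the same constant governs
all curves on all abelian varieties.

If $E$ has no complex multiplication, then the ample classes on $E^n$ are the
positive definite quadratic forms $Q$ in $n$ variables, and Theorem
\ref{thm cone} gives the formula
$$
 \eps(L_Q)=\min\{Q(v)\mid 0\ne v\in\bbZ^n\}\ .
$$
For example, the principal polarizations defined by the $E_8$ lattice and the
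Leech lattice have Seshadri constants $2$ and $4$. The extremal rays of
$\Nef(\tX)$ that do not come from $X$ correspond to Voronoi's perfect forms
(Corollary \ref{cor perfect}). No genericity assumption is made on $E$, so the
result applies in particular over number fields.

By (2), assertion (i) fails on $E^n$, $n\ge2$, whenever $E$ has complex
multiplication and $j(E)\ne0,1728$. For $j(E)=1728$ we prove it only for the
classes $L_Q$ given by real quadratic forms. The case of arbitrary Hermitian
forms over $\bbZ[i]$ in $n\ge3$ variables remains open.

The proofs are analytic. Lazarsfeld's bound comes from a ball that embeds in
$X$. We use larger balls, which overlap, and we repair the associated
potentials near the overlaps. This gives Theorem \ref{thm periods}
(Sect.~\ref{sect hex}), and it settles powers of $\bbC/(\bbZ+\tau\bbZ)$ when
$\tau$ is reduced and $\im\tau\le\pi/3$ (Sect.~\ref{sect small}). The range
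$\im\tau\ge\pi/3$ needs a different construction (Sect.~\ref{sect large}).

\medskip\noindent
\emph{Notation and Conventions.} The ground field is $\bbC$, and ample classes
may have real coefficients. Given $L$, we write $|z|^2=H(z,z)$ and
$\langle\,,\rangle=\re H$. The class $L$ is represented by the flat K\"ahler
form $\omega=\sum dx_j\wedge dy_j$, so $L\cdot C$ is the area of $C$. We put
$d^cg=\sum(g_{x_j}dy_j-g_{y_j}dx_j)$. Then $dd^c|z|^2=4\omega$, and
$dd^c\log|w|=2\pi\delta_0$ on $\bbC$.

A function $g$ is called \emph{$\kappa$-psh} (in one variable,
\emph{$\kappa$-subharmonic}) if $g+\frac\kappa2|z|^2$ is plurisubharmonic.
This property is preserved by translations and by the rescalings
$g\mapsto p\,g(\,\cdot/\sqrt p\,)$, $p>0$.

\section{Multiplicities and periodic potentials}\label{sect psh}

We begin with the standard way of bounding multiplicities by singular metrics
(cf.\ \cite{Dem}).

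\begin{lemma}\label{lelong}
Let $g$ be a $\Gamma$-periodic $\kappa$-psh function on $V$ with
$g\le\log|z|+O(1)$ near $0$. If $C\subset X$ is an irreducible curve on which
$g$ is not identically $-\infty$, then
$L\cdot C\ge\frac\pi\kappa\mult_0C$.
\end{lemma}

\begin{proof}
On the normalization of $C$, the current $dd^cg+2\kappa\omega$ is a positive
measure of mass $2\kappa\,L\cdot C$. A branch of multiplicity $\mu$ at the
origin carries an atom of mass at least $2\pi\mu$.
\end{proof}

Fix $r,\kappa>0$. By a \emph{profile} we mean a concave non-decreasing function
$\eta$ on $(0,\infty)$ which vanishes on $[r^2,\infty)$, such that
$\eta(|w|^2)$ is $\kappa$-subharmonic on $\bbC$ and equals $\log|w|+O(1)$ near
$0$. The function $\eta(|w|^2)+\frac\kappa2|w|^2$ is then convex and
non-decreasing in $\log|w|$. Hence $\eta(|z|^2)$ is $\kappa$-psh in any number
of variables. For a discrete set $\Sigma$ we put
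$$
 \eta_\Sigma(z)=\eta\bigl(\dist(z,\Sigma)^2\bigr)\ .
$$
This function is $\kappa$-psh away from the overlaps of the closed balls
$B_\lambda$ of radius $r$ around the points $\lambda\in\Sigma$.

When $\Sigma$ lies on a complex line, the next lemma reduces the correction of
$\eta_\Sigma$ to a problem in one variable. It is a variant of the partial
Legendre transformation \cite{Kis}.

\begin{lemma}\label{mixing}
Let $V=\bbC\oplus V'$ be an orthogonal decomposition, write $z=(w,z')$, and let
$\delta(w)$ be the distance from $w$ to a discrete set $\Sigma\subset\bbC$.
Suppose that for each $p$ in a non-empty set $I\subset(0,1)$ we are given a
$\kappa$-subharmonic function $h_p\le p\,\eta(\delta^2/p)$ on $\bbC$. Let $g$
be the upper semicontinuous regularization of
$$
 \sup_{p\in I}\Bigl[\,h_p(w)+(1-p)\,\eta\Bigl(\frac{|z'|^2}{1-p}\Bigr)\Bigr]\ .
$$
Then $g$ is $\kappa$-psh and $g\le\eta_\Sigma$. Equality holds at $z$ if the
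number
$$
 p=p(z)=\frac{\delta(w)^2}{\delta(w)^2+|z'|^2}
$$
lies in $I$ and satisfies $h_p(w)=p\,\eta(\delta(w)^2/p)$.
\end{lemma}

\begin{proof}
Each term in the supremum is $\kappa$-psh. By the concavity of $\eta$ it is at
most $\eta(\delta^2+|z'|^2)=\eta_\Sigma(z)$, and this bound is continuous as a
map to $[-\infty,0]$. This gives the first two assertions. For $p=p(z)$, both
$\delta^2/p$ and $|z'|^2/(1-p)$ are equal to $\delta^2+|z'|^2$, which gives the
last one.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{separated}
 |\lambda|>\sqrt3\,r\qquad\text{for all }0\ne\lambda\in\Gamma\ .
\end{equation}
No point $z$ then lies in three of the balls $B_\lambda$, $\lambda\in\Gamma$,
since for three centers one has
$\sum_{i<j}|\lambda_i-\lambda_j|^2\le3\sum_i|\lambda_i-z|^2$.

An \emph{edge} is a pair $\{\lambda,\mu\}\subset\Gamma$ with
$0<d=|\lambda-\mu|\le2r$. To an edge we attach the double cone
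$$
 K(\lambda,\mu)=\Bigl\{z\ \Big|\
 \langle z-\lambda,\mu-\lambda\rangle\ge\frac{d^2}{2r}|z-\lambda|,\ \
 \langle z-\mu,\lambda-\mu\rangle\ge\frac{d^2}{2r}|z-\mu|\Bigr\}\ .
$$
Its half-angle is $\arccos(d/2r)$. At points that are at least as close to
$\lambda$ as to $\mu$, the first inequality implies the second. In the plane
these sets are the rhombi used in the proof of Thue's theorem given in
\cite{Hal}, which is based on an idea of Rogers.

\begin{lemma}\label{cones}
For every edge one has
$B_\lambda\cap B_\mu\subset K(\lambda,\mu)\subset B_\lambda\cup B_\mu$, and
$K(\lambda,\mu)$ meets no third ball. The double cones of two different edges
meet only in points of $\Gamma$.
\end{lemma}

\begin{proof}
For $z\ne0$ put $z^*=rz/|z|$. The first inequality defining $K(0,\mu)$ says
that $z^*\in B_\mu$. We claim that for $0\ne\nu\in\Gamma$,
\begin{equation}\label{push}
 z\in B_0\cap B_\nu\ \Longrightarrow\ z^*\in B_\nu\ .
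\end{equation}
The roots of the quadratic polynomial $|tz^*-\nu|^2-r^2$ have product
$|\nu|^2/r^2-1>2$. One of them lies in $(0,1]$, so the other exceeds $1$. This
proves \eqref{push}, and with it the first inclusion.

If $z\in K(0,\mu)$ and $|z|\le|z-\mu|$, then $\langle z,\mu\rangle\le d^2/2$
and so $|z|\le r$. This gives the second inclusion. If such a point lay in a
third ball $B_\nu$, then $z^*$ would lie in $B_0\cap B_\mu\cap B_\nu$, which is
impossible.

Finally, suppose that $z\notin\Gamma$ lies in the double cones of two different
edges. It lies in some ball, say $B_0$. By what we have shown, the edges are of
the form $\{0,\mu\}$ and $\{0,\nu\}$. Then $z^*$ again lies in three balls.
\end{proof}

\begin{lemma}\label{gluing}
Let $(W_j,\Sigma_j,g_j)$ be a $\Gamma$-invariant family consisting of closed
sets $W_j\subset V$, subsets $\Sigma_j\subset\Gamma$, and $\kappa$-psh functions
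$g_j\le\eta_{\Sigma_j}$ with $g_j=\eta_{\Sigma_j}$ outside $W_j$. Assume that
the family $(W_j)$ is locally finite and that
\begin{itemize}
\item[\rm(a)] every non-empty intersection of two balls lies in some $W_j$,
\item[\rm(b)] $W_j$ meets no ball whose center is not in $\Sigma_j$,
\item[\rm(c)] different $W_j$ meet only in points of $\Gamma$.
\end{itemize}
Put $g=g_j$ on $W_j\setminus\Gamma$ and $g=\eta_\Gamma$ elsewhere. Then $g$ is
$\Gamma$-periodic and $\kappa$-psh, and $g\le\log|z|+O(1)$ near $0$.
\end{lemma}

\begin{proof}
Near a point of $W_j\setminus\Gamma$ we have $\eta_\Gamma=\eta_{\Sigma_j}$ by
(b), and hence $g=g_j$ by (c). A point outside all $W_j$ lies in at most one
ball by (a), so near it $g$ is $0$ or a translate of $\eta(|z|^2)$. Thus $g$ is
$\kappa$-psh off $\Gamma$. Since $g\le\eta_\Gamma$, it is $\kappa$-psh on all of
$V$ and has the stated bound.
\end{proof}

\section{The hexagonal bound}\label{sect hex}

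Throughout this section let $r=1/\sqrt3$ and $\kappa=2\pi/\sqrt3$. Our profile
comes from the Green function of the lattice $\bbZ[\zeta]$, where
$\zeta=e^{2\pi i/3}$. This function is
$$
 G(w)=\log|\sigma(w)|-\frac\kappa2|w|^2+\text{const}\ ,
$$
with $\sigma$ the Weierstrass sigma function. It is invariant under all
isometries of the plane that preserve $\bbZ[\zeta]$. The point
$w_0=re^{i\pi/6}$ is a center of threefold symmetry, and hence a critical point
of $G$. We choose the constant so that $G(w_0)=0$.

\begin{lemma}\label{green}
\begin{itemize}
\item[\rm(i)] For $0<\rho\le r$, the function $G(\rho e^{i\phi})$ is increasing
in $\phi\in[0,\pi/6]$.
\item[\rm(ii)] The function $\eta$ given by $\eta(x)=G(\sqrt x\,e^{i\pi/6})$ for
$x\le r^2$, and by $\eta(x)=0$ for $x\ge r^2$, is a profile.
\item[\rm(iii)] On the triangle with vertices $w_0,\frac12,1$, the
counterclockwise angular derivative of $G$ about $w_0$ is non-positive.
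\end{itemize}
\end{lemma}

\begin{proof}
For $|w|<1$ one has
$$
 \log\sigma(w)=\log w-\sum_{k\ge1}\frac{s_k}{6k}\,w^{6k},
 \qquad s_k=\sum_{0\ne\lambda\in\bbZ[\zeta]}\lambda^{-6k}\in\bbR\ .
$$
The $l$-th hexagonal shell of the lattice has $6l$ points, each of absolute
value at least $l\sqrt3/2$. Since $\sum_{l\ge2}6l\,(4/3)^3l^{-6}<1$, we get
$5\le s_k\le7$.

(i) From $|\sin6k\phi|\le k\sin6\phi$ and $r^6=1/27$ we obtain
$$
 \partial_\phi G=\sum_{k\ge1} s_k\rho^{6k}\sin6k\phi
 \ \ge\ \rho^6\sin6\phi\,\Bigl(5-7\sum_{k\ge2}k\,27^{1-k}\Bigr)\ \ge\ 0\ .
$$

(ii) For $x<r^2$ the series gives
$$
 2x^2\eta''(x)\le-1+7\sum_{k\ge1}(3k-1)\,27^{-k}<0\ .
$$
As $w_0$ is a critical point, $\eta$ is of class $C^1$, concave and
non-decreasing. By (i), on the disc $|w|\le r$ the function $\eta(|w|^2)$ is
the maximum of the rotations of $G$. So it is $\kappa$-subharmonic in the open
disc, and by the $C^1$ matching along the circle it is so on all of $\bbC$.

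(iii) The derivative in question is $h=\langle\nabla G,\,i(w-w_0)\rangle$. It is
harmonic inside the triangle, because $G$ has constant Laplacian there. The two
sides through $w_0$ lie on mirror lines of $G$, so $h$ vanishes on them.

The series shows that $G$ is concave on the real interval $(0,1)$, and $G$ is
symmetric about $\frac12$. Therefore $h=G_x\cdot\im w_0\le0$ on the third side.
Near the vertex $1$ we have
$$
 h=\frac{\langle w-1,\,i(1-w_0)\rangle}{|w-1|^2}+O(1)\ ,
$$
and the fraction is non-positive on the triangle. So $h$ is bounded above, and
the maximum principle gives $h\le0$.
\end{proof}

We can now repair an overlap of two discs without leaving the corresponding
rhombus.

\begin{lemma}\label{planar}
For every $D>1$ there is a $\kappa$-subharmonic function
$G_D\le\eta_{\{0,D\}}$ on $\bbC$ with the following property. If $D<2r$,
equality holds outside the rhombus $K(0,D)$. If $D\ge2r$, equality holds
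everywhere.
\end{lemma}

\begin{proof}
For $D\ge2r$ the two discs have disjoint interiors, and we take
$G_D=\eta_{\{0,D\}}$.

Let $D<2r$, and put $\theta=\arccos(D/2r)<\pi/6$. Outside the rhombus put
$G_D=\eta_{\{0,D\}}$. This is $\kappa$-subharmonic there, since the overlap of
the discs lies in the rhombus. On the left half of the rhombus put
$$
 G_D(\rho e^{i\phi})=G\bigl(\rho\, e^{i(|\phi|+\pi/6-\theta)}\bigr),
 \qquad|\phi|\le\theta\ ,
$$
and extend this to the right half by reflection. The function $G_D$ is
continuous off its two poles, and $G_D\le\eta_{\{0,D\}}$ by Lemma
\ref{green}(i). It is $\kappa$-subharmonic inside each of the four triangles cut
out by the diagonals. It remains to check that the jumps of the normal
derivative across the sides and the diagonals are non-negative.

Along the sides of the rhombus there is no jump, since $\partial_\phi G=0$ on
the ray $\phi=\pi/6$. Along the diagonal $[0,D]$ the jump is non-negative by
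Lemma \ref{green}(i).

Consider the upper half of the other diagonal. The rotation by $\pi/6-\theta$
takes it to a segment of length $r\sin\theta\le|w_0-\frac12|$ starting at
$w_0$. The direction of this segment is that of $\frac12-w_0$, turned
counterclockwise by $\pi/6-\theta$. So the segment lies in the triangle of
Lemma \ref{green}(iii), and the positive real direction is taken to the
counterclockwise direction about $w_0$. It follows that $\partial_xG_D\le0$ on
the left side of the diagonal. By symmetry $\partial_xG_D\ge0$ on its right
side, so the jump is non-negative.

The finitely many remaining points are removable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm periods}]
We give the argument for ample real classes. The one-dimensional case is
classical, so let $n\ge2$. By homogeneity it is enough to show that $m(L)>1$
implies $\eps(L)\ge\sqrt3/2$. Under this assumption \eqref{separated} holds.

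Let $\Sigma$ be an edge of length $d$, and let $K$ be its double cone. Choose
unitary affine coordinates $z=(w,z')$ in which $\Sigma=\{0,d\}\subset\bbC$.
Apply Lemma \ref{mixing} with
$$
 I=(0,1),\qquad h_p(w)=p\,G_{d/\sqrt p}\,(w/\sqrt p)\ .
$$
This gives a $\kappa$-psh function $g_\Sigma\le\eta_\Sigma$, which depends only
on the edge.

We claim that $g_\Sigma=\eta_\Sigma$ outside $K$. By upper semicontinuity it
suffices to check this on a dense subset. So let $z\notin K$ with $z'\ne0$ and
$w\notin\Sigma$. By symmetry we may assume $\re w\le d/2$. Then
$\re w<\frac d{2r}|z|$. Put $p=p(z)=|w|^2/|z|^2$, $D=d/\sqrt p$ and
$u=w/\sqrt p$. We have $|u|=|z|$, and therefore
$$
 \re u<\frac D{2r}\,|u|\ .
$$
So either $D\ge 2r$ or $u$ lies outside the rhombus $K(0,D)$. In both cases the
criterion for equality in Lemma \ref{mixing} is satisfied.

By Lemma \ref{cones}, the triples $(K,\Sigma,g_\Sigma)$ satisfy the hypotheses
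of Lemma \ref{gluing}. Let $g$ be the resulting function. It is finite outside
$\Gamma$ and the double cones.

Let $C$ be an irreducible curve through $0$. A punctured branch of $C$ at $0$
is connected. If it were contained in the union of the double cones, it would
lie in a single $K(0,\mu)$. The harmonic function $\langle z,\mu\rangle$ would
then have a strict minimum at the center of the branch, which is impossible.
So $g$ is not identically $-\infty$ on $C$, and Lemma \ref{lelong} gives
$$
 L\cdot C\ \ge\ \frac\pi\kappa\mult_0C=\frac{\sqrt3}2\mult_0C\ .
$$

Now let $X$ be a power of the curve with $j=0$, so that $\zeta\Gamma=\Gamma$.
If $\lambda$ is a shortest non-zero period, then
$\Gamma\cap\bbC\lambda=\bbZ[\zeta]\lambda$. The line $\bbC\lambda$ therefore
maps onto an elliptic curve of area $\frac{\sqrt3}2|\lambda|^2$. This curve
computes $\eps(L)$, and equality holds.
\end{proof}

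\section{Self-products and tubes around elliptic curves}\label{sect small}

In this section and the next we fix a number $\tau=a+ib$ with $b>0$,
$|a|\le\frac12$ and $|\tau|\ge1$, and a lattice $\Lambda$ in Euclidean $\bbR^n$,
$n\ge2$. We consider
$$
 X=\bbC^n/\Gamma,\qquad\Gamma=\Lambda+\tau\Lambda\ ,
$$
with the class $L$ of the standard Hermitian form. We write $\min\Lambda$ for
the length of a shortest non-zero vector. A primitive vector $v\in\Lambda$
defines an elliptic curve $N_v=\bbC v/(\bbZ v+\tau\bbZ v)$ of degree $b|v|^2$.
Our goal is to show that $\eps(L)=b\,(\min\Lambda)^2$. For $b\le\pi/3$ this
follows from the next statement.

\begin{proposition}\label{small}
If $\min\Lambda=1$, then $L\cdot C\ge\frac\pi3\mult_0C$ for every irreducible
curve $C\subset X$ other than the curves $N_v$.
\end{proposition}

\begin{proof}
For real vectors $\lambda_1,\lambda_2$ we have, with $\pm$ the sign of $a$,
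\begin{equation}\label{selling}
 |\lambda_1+\tau\lambda_2|^2=(1-|a|)|\lambda_1|^2+(|\tau|^2-|a|)|\lambda_2|^2
 +|a|\,|\lambda_1\pm\lambda_2|^2\ .
\end{equation}
The three coefficients are non-negative. Any two of them have sum at least $1$,
and all three have sum at least $3/2$. In particular,
\begin{equation}\label{same min}
 \min(\Lambda'+\tau\Lambda')=\min\Lambda'
 \qquad\text{for every real lattice }\Lambda'\ .
\end{equation}

Choose $r<1/\sqrt3$ such that no vector of $\Lambda$ has length $2r$. Then
\eqref{separated} holds. We take $\kappa=1/r^2$ and use the profile with
$$
 \eta(x)=\tfrac12\bigl(\log(x/r^2)+1-x/r^2\bigr)\qquad\text{for }x\le r^2\ .
$$
Call $v\in\Lambda$ \emph{short} if $0<|v|<2r$. Such a vector is primitive. We put
$$
 \theta_v=\arccos\frac{|v|}{2r},\qquad x_v=\frac{|v|^2}4\in\Bigl[\frac14,\frac13\Bigr),
 \qquad\rho_v=r\sin\theta_v<\sqrt{\tfrac13-x_v}\ .
$$
A \emph{short line} is a line $\ell=\lambda+\bbC v$ with $\lambda\in\Gamma$ and
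$v$ short. To it we attach the set $\Sigma_\ell=\Gamma\cap\ell$ and the pinched
tube
$$
 W_\ell=\bigl\{z\ \big|\ \dist(z,\ell)\le\sin\theta_v\cdot
 \min\bigl(r,\dist(z,\Sigma_\ell)\bigr)\bigr\}\ .
$$
These tubes form a locally finite $\Gamma$-invariant family.

We apply Lemma \ref{mixing} to $\Sigma_\ell\subset\ell$, with
$I=(0,\cos^2\theta_v]$ and $h_p=p\,\eta(\delta^2/p)$. The functions $h_p$ are
$\kappa$-subharmonic, since the discs of radius $r\sqrt p\le|v|/2$ around the
points of $\Sigma_\ell$ have disjoint interiors. We obtain a $\kappa$-psh
function $g_\ell\le\eta_{\Sigma_\ell}$.

Equality holds outside $W_\ell$. It suffices again to consider points
$z\notin W_\ell$ with $\delta\ne0$. If $p(z)\in I$, the criterion of Lemma
\ref{mixing} applies. Otherwise we have $|z'|>r\sin\theta_v$ and
$\delta>|z'|\cot\theta_v>r\cos\theta_v$. The term with $p=\cos^2\theta_v$ is
then zero, and so is $\eta_{\Sigma_\ell}(z)$. Note also that $g_\ell$ is finite
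off $\ell$.

We now verify the three conditions of Lemma \ref{gluing}.

(a) Suppose that $z\in B_\lambda\cap B_\mu$ with $\lambda\ne\mu$. Then
$|\lambda-\mu|^2<4/3$, so for $\lambda-\mu=\lambda_1+\tau\lambda_2$ one of the
three vectors on the right of \eqref{selling} vanishes. Hence $\lambda$ and
$\mu$ lie on a short line $\ell$, whose direction $v$ satisfies
$|v|\le|\lambda-\mu|$. Since $z$ lies in no third ball, one of $\lambda,\mu$ is
a point of $\Gamma$ nearest to $z$. By Lemma \ref{cones} the point $z$ lies in
$K(\lambda,\mu)$, whose half-angle is at most $\theta_v$. Therefore
$z\in W_\ell$.

(b) The orthogonal projection of $\Lambda$ to $v^\perp$ has minimum at least
$\sqrt{1-x_v}$. By \eqref{same min}, every point of $\Gamma\setminus\ell$ has at
least this distance from $\ell$. The assertion now follows from
$$
 \sqrt{1-x_v}-\rho_v>\sqrt{1-x_v}-\sqrt{\tfrac13-x_v}
 \ \ge\ \sqrt{\tfrac34}-\sqrt{\tfrac1{12}}=\frac1{\sqrt3}>r\ .
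$$

(c) The last estimate also shows that the tubes around different parallel
short lines are disjoint. Let then $\ell=\lambda+\bbC v$ and
$\ell'=\lambda'+\bbC v'$, where $v,v'$ span a real plane $\Pi$, and put
$x=x_v+x_{v'}\in[\frac12,\frac23)$. Every point of $\Pi$ is within distance
$\sqrt x$ of $\bbZ v+\bbZ v'$. Consequently $\Lambda\cap\Pi=\bbZ v+\bbZ v'$, and
the non-zero points of the projection of $\Lambda$ to $\Pi^\perp$ have length at
least $\sqrt{1-x}$.

If $\lambda-\lambda'\notin\Pi\otimes\bbC$, then \eqref{same min} gives
$$
 \dist(\ell,\ell')^2\ge1-x>\tfrac43-2x>(\rho_v+\rho_{v'})^2\ ,
$$
and the tubes are disjoint.

Otherwise $\ell$ and $\ell'$ meet in a point of $\Gamma$, which we may take to be
$0$. Suppose that $0\ne z\in W_\ell\cap W_{\ell'}$. The line $\bbC z$ makes
angles at most $\theta_v$ and $\theta_{v'}$ with $\ell$ and $\ell'$. By the
triangle inequality for the Fubini--Study metric, the angle between $\ell$ and
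$\ell'$ is at most $\theta_v+\theta_{v'}$. After changing the sign of $v'$ if
necessary, this is the angle between the real vectors $v$ and $v'$. So there is
a vector of length $r$ in $\Pi$ whose angles with $v$ and $v'$ are at most
$\theta_v$ and $\theta_{v'}$. It lies in $B_0\cap B_v\cap B_{v'}$, which is
impossible.

The function produced by Lemma \ref{gluing} is finite away from $\Gamma$ and the
short lines, and the short lines map onto curves $N_v$. Lemma \ref{lelong}
gives $L\cdot C\ge\pi r^2\mult_0C$. Now let $r$ tend to $1/\sqrt3$.
\end{proof}

\section{Self-products and a primitive on a cylinder}\label{sect large}

When $b$ is large, we replace balls by a neighborhood of the real torus
$\bbR^n/\Lambda$, and we replace $d^cg$ by a $1$-form that does not come from a
potential. This is in the spirit of the vector field method for area bounds
(see for instance \cite{BrHu}). The use of functions of $|\re z|$ and
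$|\im z|$ is suggested by the symplectic geometry of the Lagrangian bidisk
\cite{Ram}.

\begin{proposition}\label{large}
If $b\ge\pi/3$, then $L\cdot C\ge b\,(\min\Lambda)^2\mult_0C$ for every
irreducible curve $C\subset X$.
\end{proposition}

We rescale so that $\min\Lambda=2\pi$. For $z=x+iy$ we put
$$
 s=\min\bigl(\pi,\dist(x,\Lambda)\bigr),\qquad t=|y|,\qquad
 \Phi=\tfrac12\log\bigl(2\cosh t-2\cos s\bigr)\ .
$$
The form $d^c\Phi$ is locally Lipschitz off $\Lambda$. We also put
$$
 \psi+i\nu=\log\bigl(1-e^{i(s+it)}\bigr)\ .
$$
Then $\Phi=t/2+\psi$, so $\Phi$ is harmonic in $(s,t)$. We abbreviate
$$
 S=\sinh t,\qquad P=\cosh t,\qquad u=\cos s,\qquad D=P-u\ .
$$
In pointwise computations with $0<s<\pi$ and $t>0$ we translate so that
$s=|x|$, and we write $e=x/|x|$ and $e'=y/|y|$. Inequalities between real
$2$-forms refer to their values on the pairs $(\xi,i\xi)$, $\xi\in\bbC^n$.

We will need the elementary inequalities
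\begin{equation}\label{trig}
 \frac{\sin s}s-\cos s\ \ge\ \frac{\sin^2s}{2+u}\ ,\qquad\quad
 \gamma(t):=\frac{S(P+2)-t(2P+1)}{(P+1)(P+2)}>0\ .
\end{equation}
They hold because $(2+u)\sin s-s(1+2u)$ and $S(P+2)-t(2P+1)$ vanish at $0$ and
have derivatives $2\sin s\,(s-\sin s)$ and $2S(S-t)$.

\begin{lemma}\label{levi}
One has $dd^c\Phi\ge\frac12\gamma(t)\,dd^ct\ge0$ at all points with $t>0$ and
$\dist(x,\Lambda)\ne\pi$.
\end{lemma}

\begin{proof}
Fix a point, regard $\gamma=\gamma(t)$ as a constant, and put
$\Psi=\Phi-\gamma t/2$. If $\dist(x,\Lambda)>\pi$, then
$\Phi=\log(2\cosh\frac t2)$. In this case $\Psi$ is a convex function of $t$,
and its derivative is positive because $\gamma<\tanh\frac t2$. So
$dd^c\Psi\ge0$.

By continuity we may now assume $0<s<\pi$. Put
$$
 A_1=\frac{\Psi_s}s-\Psi_{ss},\qquad A_2=\frac{\Psi_t}t-\Psi_{tt}\ ,
$$
and let $\xi_e,\xi_{e'}\in\bbC$ be the components of $\xi$ along $e$ and $e'$.
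Since $\Psi_{ss}+\Psi_{tt}=0$, we have
$$
 dd^c\Psi(\xi,i\xi)=A_1\bigl(|\xi|^2-|\xi_e|^2\bigr)
 +A_2\bigl(|\xi|^2-|\xi_{e'}|^2\bigr)+2\Psi_{st}\im(\bar\xi_e\xi_{e'})\ .
$$
The number $\im(\bar\xi_e\xi_{e'})$ depends on $e,e'$ only through
$e\wedge e'$. It is therefore unchanged if both vectors are turned by a right
angle in a plane containing them. Hence its square is at most
$(|\xi|^2-|\xi_e|^2)(|\xi|^2-|\xi_{e'}|^2)$, and it suffices to show that
$A_1>0$ and $A_2\ge\Psi_{st}^2/A_1$.

By \eqref{trig},
$$
 A_1=\frac1{2D}\Bigl(\frac{\sin s}s-\cos s\Bigr)+\frac{\sin^2s}{2D^2}
 \ \ge\ \frac{\sin^2s}{2D^2}\cdot\frac{P+2}{2+u}\ .
$$
Moreover
$$
 A_2=\frac1{2t}\Bigl(\frac SD-\gamma\Bigr)+\frac{S^2}{2D^2}-\frac P{2D}\ ,
 \qquad\Psi_{st}=-\frac{S\sin s}{2D^2}\ .
$$
Therefore
$$
 A_2-\frac{\Psi_{st}^2}{A_1}\ \ge\
 \frac1{2t}\Bigl(\frac SD-\gamma\Bigr)+\frac1{2D}\Bigl(\frac{S^2}{P+2}-P\Bigr)
 =\frac\gamma{2t}\Bigl(\frac{P+1}D-1\Bigr)\ \ge\ 0\ .\qedhere
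$$
\end{proof}

We want to pass from $d^c\Phi$ to $\frac12d^ct$ before $t$ reaches $\pi b$. This
will be done on the interval $2.2\le t\le3.28$. Note that $3.28<\pi^2/3$. The
cost of the transition is controlled by the functions
$$
 A=\nu_s-\frac\nu s,\qquad B=\nu_t-\frac\nu t\ .
$$

\begin{lemma}\label{estimate}
For $2.2\le t\le3.28$ and $0<s<\pi$ one has $\gamma(t)\ge0.19$, $A>0$ and
$$
 \frac{A^2+B^2}A\ \le\ \frac3{2S}\Bigl(1+\frac1t\Bigr)^2\ .
$$
\end{lemma}

\begin{proof}
On this interval $P>4.56$ and $e^{-t}<0.111$. We have
$$
 \gamma(t)=\tanh\frac t2-\frac{t(2P+1)}{(P+1)(P+2)}\ .
$$
The last fraction has logarithmic derivative
$$
 \frac1t+\frac S{(2P+1)(P+1)}-\frac S{P+2}<0.46+0.1-0.67<0\ .
$$
Hence $\gamma(t)\ge\gamma(2.2)=0.1907\ldots$

The Cauchy--Riemann equations give $\nu_s=\frac12-\frac S{2D}$ and
$\nu_t=\frac{\sin s}{2D}$, so that $\nu_{ss}=\frac{S\sin s}{2D^2}$. We have
$sA=\int_0^s\sigma\,\nu_{ss}(\sigma,t)\,d\sigma$, and $D$ increases with $s$.
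Using \eqref{trig} we get
$$
 \frac{S\sin^2s}{2D^2(2+u)}\ \le\ A\ \le\ \nu_s(s,t)-\nu_s(0,t)
 =\frac{(1-u)(P+1)}{2SD}\ .
$$
From $-\nu=\arctan\frac{\sin s}{e^t-u}$ we get
$$
 0\le B\le\frac{\sin s}{2D}\Bigl(1+\frac\vartheta t\Bigr),\qquad
 \vartheta=\frac{2D}{e^t-u}=1+\frac{e^{-t}-u}{e^t-u}\le1+e^{-t}\ .
$$
Together these bounds yield
\begin{equation}\label{two terms}
 2S\cdot\frac{A^2+B^2}A\ \le\
 (2+u)\Bigl(1+\frac\vartheta t\Bigr)^2+(1-u)\frac{P+1}D\ .
\end{equation}

Put $M=(1+1/t)^2$, so that $M>1.7$. If $u\ge e^{-t}$, then $\vartheta\le1$ and
$(P+1)/D\le(P+1)/(P-1)<M$. The right side of \eqref{two terms} is then at most
$3M$. If $u<e^{-t}$, then
$$
 \Bigl(1+\frac\vartheta t\Bigr)^2\le M\Bigl(1+\frac{e^{-t}}{t+1}\Bigr)^2<1.08\,M,
 \qquad\frac{P+1}D<1.26<0.75\,M\ .
$$
The right side of \eqref{two terms} is then at most $(2.91+0.33\,u)M<3M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
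We first choose a cut-off function. Put $k(t)=\frac{4tS}{3(t+1)^2}$. Then
$$
 \int_{2.2}^{3.28}k\ \ge\ \frac43\cdot\frac{3.28}{4.28^2}\,(\cosh3.28-\cosh2.2)
 \ >\ 2.08\ >\ \frac{\log(1/0.19)}{0.81}\ .
$$
So there is a smooth function $0\le\tilde k\le k$, with compact support in
$(2.2,3.28)$, whose integral equals the last number. Define $\chi(t)$ by
$$
 1-0.81\,\chi(t)=0.19\,\exp\Bigl(0.81\int_0^t\tilde k\Bigr)\ .
$$
Then $\chi=1$ for $t\le2.2$ and $\chi=0$ for $t\ge3.28$, and
\begin{equation}\label{cutoff}
 0\le-\chi'\le k\,(1-0.81\,\chi)\ .
\end{equation}

For $t>0$ let $F=\langle e,e'\rangle\,\nu$ where $0<s<\pi$, and $F=0$ elsewhere.
This function is locally Lipschitz, because $\nu$ is odd in $s$ and vanishes at
$s=\pi$. Consider the $\Lambda$-periodic $1$-form
$$
 \alpha=\tfrac12d^ct+\chi\,d^c\psi+F\,d\chi\ .
$$
It equals $d^c\Phi$ for $t\le2.2$ and $\frac12d^ct$ for $t\ge3.28$, and it is
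locally Lipschitz off $\Lambda$. Its differential is
\begin{equation}\label{dalpha}
 d\alpha=\frac{1-\chi}2\,dd^ct+\chi\,dd^c\Phi+d\chi\wedge(d^c\psi-dF)\ .
\end{equation}

We claim that $d\alpha\ge0$ wherever $z\notin\Lambda$ and
$\dist(x,\Lambda)\ne\pi$. By Lemma \ref{levi}, only the range $2.2\le t\le3.28$
needs attention. If $\dist(x,\Lambda)>\pi$, then the last term of \eqref{dalpha}
is $\chi'\psi_t\,dt\wedge d^ct$. This is non-negative, since
$\psi_t=\frac12(\tanh\frac t2-1)<0$.

By continuity we may then assume $0<s<\pi$. Put $p=\langle e,e'\rangle$. The
Cauchy--Riemann equations give
$d^c\psi=\nu_t\langle e,dy\rangle+\nu_s\langle e',dx\rangle$, and therefore
$$
 d^c\psi-dF=A\,\langle e'-pe,\,dx\rangle+B\,\langle e-pe',\,dy\rangle\ .
$$
Choose orthonormal real coordinates with $e'=(1,0,\dots,0)$ and
$e=(p,q,0,\dots,0)$, $q\ge0$. The value of the last term of \eqref{dalpha} on
$(\xi,i\xi)$ is
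$$
 -\chi'\Bigl(Aq^2|\xi_1|^2-Apq\re(\xi_1\bar\xi_2)-Bq\im(\xi_1\bar\xi_2)\Bigr)
 \ \ge\ \chi'\,\frac{A^2+B^2}{4A}\,|\xi_2|^2\ .
$$
By Lemma \ref{estimate} and \eqref{cutoff}, this is at least
$-(1-0.81\chi)|\xi_2|^2/(2t)$. On the other hand,
$dd^ct(\xi,i\xi)\ge|\xi_2|^2/t$. By Lemma \ref{levi} and the bound
$\gamma\ge0.19$, the first two terms of \eqref{dalpha} contribute at least
$(1-0.81\chi)|\xi_2|^2/(2t)$. This proves the claim.

The imaginary parts of the periods form the lattice $b\Lambda$, whose minimum is
$2\pi b$. Hence $U=\{t<\pi b\}/\Lambda$ embeds in $X$. Since $\pi b>3.28$, the
form
$$
 \beta=\alpha-\frac1{4\pi b}\,d^c(t^2)
$$
vanishes on the boundary of $U$. Extended by zero, it is a locally Lipschitz
form on $X\setminus\{0\}$. As $dd^c(t^2)=2\omega$, it satisfies
$$
 d\beta\ \ge\ -\frac\omega{2\pi b}
$$
away from the hypersurfaces $\dist(x,\Lambda)=\pi$ and $t=\pi b$. These meet $C$
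in a set of measure zero, because they are locally level sets of strictly
plurisubharmonic real analytic functions.

Near the origin we have $\Phi=\frac12\log(|z|^2+O(|z|^4))$. So the integral of
$\beta$ over a small circle on a branch of multiplicity $\mu$ tends to
$2\pi\mu$. Stokes' theorem on the normalization of $C$ gives
$$
 -2\pi\mult_0C=\int_{C\setminus\{0\}}d\beta\ \ge\ -\frac{L\cdot C}{2\pi b}\ .
$$
Thus $L\cdot C\ge b\,(2\pi)^2\mult_0C$, as required.
\end{proof}

\section{The cone of curves and the nef cone of the blow-up}

Let $E$ be any elliptic curve, and write $E=\bbC/(\bbZ+\tau\bbZ)$ with
$\tau=a+ib$ as in Sect.~\ref{sect small}. A real symmetric $n\times n$ matrix $Q$
defines a class $L_Q$ on $E^n$ with Hermitian form $Q/b$. For primitive
$v\in\bbZ^n$ one has $L_Q\cdot N_v=Q(v)$. If $Q$ is positive definite, then
$(E^n,L_Q)$ is of the form considered in the last two sections, with
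$\Lambda=(\bbZ^n,Q/b)$. Propositions \ref{small} and \ref{large} together cover
all values of $b$, and they give
\begin{equation}\label{formula}
 \eps(L_Q)=\min\{Q(v)\mid0\ne v\in\bbZ^n\}\ .
\end{equation}
This holds whether or not $E$ has complex multiplication. If it does not, then
every class on $E^n$ is an $L_Q$ (see \cite[Sect.~5.2]{BL}), and every elliptic
curve through the origin is an $N_v$.

\begin{proof}[Proof of Theorem \ref{thm cone}]
(i) On a single factor $E_i^{n_i}$ the assertion follows from \eqref{formula} if
$E_i$ has no complex multiplication, and from the last paragraph of the proof of
Theorem \ref{thm periods} if $j(E_i)=0$. The case $n_i=1$ is trivial.

Since the $E_i$ are mutually non-isogenous, an ample class on $X$ has the form
$L=\sum pr_i^*L_i$ with $L_i$ ample. Let $C$ be an irreducible curve through $0$,
and choose $i$ such that $pr_i$ is not constant on $C$. Then
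$$
 L\cdot C\ \ge\ L_i\cdot pr_{i*}C\ \ge\ \eps(L_i)\mult_0(pr_{i*}C)
 \ \ge\ \eps(L_i)\mult_0C\ .
$$
Hence $\eps(L)=\min_i\eps(L_i)$, and this number is the degree of an elliptic
curve in one of the factors.

(ii) By duality we have to show that a class $f^*L-cZ$ is nef if it is
non-negative on the listed curves, that is, if $c\ge0$ and $L\cdot N\ge c$ for
all elliptic curves $N$.

Write again $L=\sum pr_i^*L_i$. The directions of the elliptic curves in
$E_i^{n_i}$ are dense among the real directions, and they are dense among all
complex directions if $j(E_i)=0$. In either case the Hermitian form of $L_i$ is
positive semidefinite. So $L+L'$ is ample for every ample class $L'$, and (i)
gives $\eps(L+L')\ge c$. Thus $f^*(L+L')-cZ$ is nef. Now let $L'$ tend to $0$.
\end{proof}

Recall that the \emph{Ryshkov polyhedron} $\mathcal R_n$ consists of the real
quadratic forms $Q$ in $n$ variables with $Q(v)\ge1$ for all $0\ne v\in\bbZ^n$.
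Its vertices are the perfect forms of minimum $1$. By Voronoi's theorem they
fall into finitely many orbits under $GL_n(\bbZ)$ (see \cite[Chap.~3]{Sch}).

\begin{corollary}\label{cor perfect}
Let $X=E^n$, where $n\ge2$ and $E$ has no complex multiplication. Then
$$
 \Nef(\tX)=f^*\Nef(X)\ \cup\
 \bigl\{c\,(f^*L_Q-Z)\ \big|\ c>0,\ Q\in\mathcal R_n\bigr\}\ .
$$
The extremal rays outside the face $f^*\Nef(X)$ correspond bijectively to the
perfect forms of minimum $1$. They are rational, and they form finitely many
orbits under the automorphism group of $\tX$.
\end{corollary}

\begin{proof}
The description of the cone is dual to Theorem \ref{thm cone}(ii). The other
assertions follow from it, since $GL_n(\bbZ)$ acts on $X$ fixing the origin.
\end{proof}

\begin{corollary}
For $X$ as in Theorem \ref{thm cone}, the cone $\bNE(\tX)$ is rational
polyhedral if and only if $n_1=\dots=n_k=1$.
\end{corollary}

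\begin{proof}
If all $n_i$ equal $1$, then the $k$ factors are the only elliptic curves through
the origin, and Theorem \ref{thm cone} applies. Otherwise the face $f^*\Nef(X)$
of $\Nef(\tX)$ is not rational polyhedral, by the theorem of \cite{Bau1}.
\end{proof}

\end{document}
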